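# A short proof of the Boutin–Kemper reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutin and Kemper proved that a generic configuration of $n\ge m+2$ points in dimension $m$ is determined by the multiset of its pairwise distances. We prove this in its full generality, over every field of characteristic not 2 and for every non-degenerate form. The proof consists of a degree count in a graph, a $2\times2$ determinant, and the computation of one coefficient of a polynomial. We also give a short proof of their companion theorem on volumes.

## 1. The theorem, earlier proofs, and what is new

Let $K$ be a field of characteristic not 2. Let $V$ be an $m$-dimensional $K$-vector space with a non-degenerate symmetric bilinear form. A configuration $P=(P_0,\dots,P_{n-1})\in V^n$ has squared distances
$$d_{ij}(P)=\langle P_i-P_j,P_i-P_j\rangle .$$
Call $P$ *reconstructible from distances* if every $Q\in V^n$ with the same multiset of $\binom n2$ squared distances is obtained from $P$ by an orthogonal map, a translation and a renumbering of the points.

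**Theorem A** (Boutin–Kemper [1, Theorem 1.6]). *If $n\le3$ or $n\ge m+2$, there is a non-zero polynomial $f\in K[V^n]$ such that every $P$ with $f(P)\ne0$ is reconstructible from distances.*

As in [1], polynomials are formal, so $K$ may be finite. No genericity is assumed of $Q$.

### Earlier proofs

The difficulty is to show that a permutation of the distances which does not come from renumbering the points violates some algebraic relation. I know of two approaches.

1. **Generators of the ideal of relations.** The original proof [1] uses the second fundamental theorem of invariant theory for the orthogonal group, due to Weyl and, in positive characteristic, to De Concini and Procesi. It then determines which monomials occur in minors of the Gram matrix and analyses adjacency of edges. The case $m=1$ is deduced separately from the theorem on volumes. The sequel [2] gives an explicit test for reconstructibility, but relies on [1] to show that generic configurations pass it. Edidin and Suresh [5] recently used the monomial method for points on a sphere.

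2. **Singular loci.** Gkioulekas, Gortler, Theran and Zickler [3, §4.1] gave a more conceptual proof for real Euclidean space, the simplest earlier proof I know. They identify the complex variety of squared distances with the variety of symmetric matrices of rank at most $m$. They use the known description of its singular locus to descend to $m=1$, show there that triangles go to triangles, and deduce that the permutation comes from the vertices. Gortler, Theran and Thurston [4] extended the real theorem to generically globally rigid graphs for $m\ge2$, using considerably more machinery.

### What is new

The contribution is the proof, which rests on two observations.

- A wrong permutation is always exposed on a line by a configuration with **one point at 1 and all the others at 0**. This follows from a degree count (Lemma 1).
- The resulting non-zero $2\times2$ determinant **grows by one row and column with each new coordinate and stays non-zero**. This is read off from one coefficient (Lemma 2).

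The only relation we use is that $m+1$ vectors in $V$ have Gram determinant zero. We need no description of the ideal of relations or its monomials, and no facts about singular loci, dimension, irreducibility or rigidity. Positive characteristic, $m=1$ and $n=4$ need no separate treatment. For $n\ge m+2$ the proof uses only basic linear algebra. In the small case $n\le \min(3,m)$ we use Witt's extension theorem, as does [1].

Induction on the dimension also appears in [3, 4]. Our inductive step is an elementary instance of the prolongation principle for secant varieties [6, 7], but uses no result from that theory. Recognising a vertex by its star is a classical idea, familiar from Whitney's work on line graphs. Taking $f$ to be a product of violated relations, and the routine last step with labelled distances, follow [1].

## 2. Proof of Theorem A

The case $m=0$ is trivial, so let $m\ge1$. Choose an orthogonal basis of $V$, so that $\langle x,y\rangle=\sum_l a_lx_ly_l$ with all $a_l\neq0$. Let $X$ be the configuration whose points $X_i=(x_{i1},\dots,x_{im})$ have indeterminate coordinates.

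Let $E$ be the edge set of the complete graph on $\{0,\dots,n-1\}$. A permutation of $E$ is a *relabelling* if it is induced by a permutation of the vertices. For a family $D=(D_e)_{e\in E}$ and a permutation $\sigma$ of $E$, put $D^\sigma_e=D_{\sigma(e)}$. For $k\le n-1$ put
$$\Delta_k(D)=\det\,(D_{0i}+D_{0j}-D_{ij})_{1\le i,j\le k},$$
where $D_{ii}=0$ and $\Delta_0=1$. If $D=d(Q)$, the entries of this matrix are $2\langle Q_i-Q_0,Q_j-Q_0\rangle$. Any $m+1$ vectors in $V$ are dependent, so for $n\ge m+2$ we have
$$\Delta_{m+1}(d(Q))=0\qquad\text{for all }Q\in V^n.\tag{1}$$

**Lemma 1.** *Let $n\ge3$, and let $\sigma$ be a permutation of $E$ that is not a relabelling. Then there are a vertex $v$ and a triangle exactly one of whose edges $e$ satisfies $v\in\sigma(e)$.*

*Proof.* Suppose not. For each $v$, the graph $H_v=\{e:v\in\sigma(e)\}$ has $n-1$ edges on $n$ vertices. By assumption, if $ij\in H_v$, then every other vertex is joined in $H_v$ to $i$ or to $j$. In particular no vertex is isolated. The degrees sum to $2n-2$, so some vertex $i$ has exactly one neighbour $j$. Every other vertex must then be joined to $j$. Thus $H_v$ is the star of all edges at $j$. Write $j=\tau(v)$.

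For $u\ne v$, the stars $H_u$ and $H_v$ have exactly one common edge, namely $\sigma^{-1}(uv)$. Hence $\tau(u)\ne\tau(v)$ and $\sigma^{-1}(uv)=\tau(u)\tau(v)$. So $\sigma$ is a relabelling, a contradiction. ∎

**Lemma 2.** *Let $n\ge m+2$, and let $\sigma$ be a permutation of $E$. Suppose some vertex $v$ lies in $\sigma(12)$ but in neither $\sigma(01)$ nor $\sigma(02)$. Then the polynomial $F_\sigma=\Delta_{m+1}(d(X)^\sigma)$ is non-zero.*

*Proof.* Let $D^{(k)}$ be the contribution of the first $k$ coordinates to $d(X)^\sigma$:
$$D^{(k)}_e=\sum_{l\le k}a_l(x_{il}-x_{jl})^2,\qquad\text{where }ij=\sigma(e).$$
We show by induction that $\Delta_{k+1}(D^{(k)})\ne0$ for $k=1,\dots,m$.

For $k=1$, set $x_{v1}=1$ and $x_{i1}=0$ for $i\ne v$. The edges $01,02,12$ receive the values $0,0,a_1$, so $\Delta_2(D^{(1)})$ takes the value
$$\det\begin{pmatrix}0&-a_1\\-a_1&0\end{pmatrix}\ne0 .$$

Now let $2\le k\le m$, and write $D=D^{(k-1)}$. In new indeterminates $Y=(Y_e)$, expand
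$$\Delta_{k+1}(D+Y)=\Delta_{k+1}(D)+\sum_e c_eY_e+(\text{terms of degree}\ge2\text{ in }Y).\tag{2}$$
The coefficients are polynomials in the first $k-1$ coordinates. We make two substitutions in (2).

First put $Y_e=t$ on the edges at the vertex $k+1$, and $Y_e=0$ elsewhere. This adds $2t$ to the last diagonal entry of the matrix and changes no other entry. So the determinant increases by $2t\,\Delta_k(D)$, which is non-zero by induction. Hence some $c_e$ is non-zero. Fix such an $e$, and let $ij=\sigma(e)$.

Next put $Y=D^{(k)}-D$. The entries of $Y$ are now quadratic forms in the $k$-th coordinates, and the monomial $x_{ik}x_{jk}$ occurs only in $Y_e=a_k(x_{ik}-x_{jk})^2$. So in $\Delta_{k+1}(D^{(k)})$, viewed as a polynomial in the $k$-th coordinates, this monomial has coefficient $-2a_kc_e\ne0$. ∎

**Proof of Theorem A.** Let $r=\min(m,n-1)$. The polynomial $\Delta_r(d(X))$ is non-zero: it takes the value $2^ra_1\cdots a_r$ when $X_0=0$ and $X_1,\dots,X_r$ are the first $r$ basis vectors. Define
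$$f=\Delta_r(d(X))\prod_{\sigma:\;F_\sigma\ne0}F_\sigma ,$$
where $\sigma$ runs over permutations of $E$, and the product is omitted if $n\le3$. Then $f\ne0$. Suppose that $f(P)\ne0$ and that $d(Q)=d(P)^\sigma$ for some permutation $\sigma$.

We claim that $\sigma$ is a relabelling. For $n\le3$ every permutation of $E$ is one. For $n\geq4$, suppose it is not, and take $v$ and the triangle from Lemma 1. Renumber the points of $Q$, changing $\sigma$ accordingly, so that the triangle is $012$ and its distinguished edge is $12$. By Lemma 2, $F_\sigma$ is a factor of $f$. But $F_\sigma(P)=\Delta_{m+1}(d(Q))=0$ by (1), contradicting $f(P)\ne0$.

After renumbering $Q$ and translating, we may therefore assume that $d(Q)=d(P)$ and $P_0=Q_0=0$. Then $\langle P_i,P_j\rangle=\langle Q_i,Q_j\rangle$ for all $i,j$. Since $\Delta_r(d(P))\ne0$, both $P_1,\dots,P_r$ and $Q_1,\dots,Q_r$ are linearly independent. So $P_i\mapsto Q_i$, for $i\le r$, defines a linear isometry $g$ between their spans.

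If $r=m$, then $g$ is an orthogonal map of $V$. Each $g(P_i)-Q_i$ is orthogonal to the basis $Q_1,\dots,Q_m$, so it is zero.

If $r<m$, which happens only for $n\le3$, then $r=n-1$ and $g$ already matches all the points. Witt's theorem [8, Ch. IV, Theorem 3] says that a bijective linear isometry between subspaces of $V$ extends to an orthogonal map of $V$. Applying it to $g$ finishes the proof. ∎

## 3. The companion theorem on volumes

This section is independent of Section 2. Let $K$ be any field, and let $n>m\ge1$. For a set $S=\{s_0<\dots<s_m\}\subseteq\{0,\dots,n-1\}$, the signed volume is the polynomial
$$A_S=\det(X_{s_1}-X_{s_0},\dots,X_{s_m}-X_{s_0}).$$

**Theorem B** (Boutin–Kemper [1, Theorem 2.7]). *There is a non-zero polynomial $f$ on $(K^m)^n$ with the following property. If $f(P)\ne0$ and the multisets of the $A_S(P)^2$ and of the $A_S(Q)^2$ agree, then, up to renumbering, $Q$ is the image of $P$ under an affine map of determinant $\pm1$.*

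As in [1], we use the linear relations among the volumes. Direct comparison of coefficients replaces the appeal to the Plücker ideal. A short induction replaces the construction and gluing of local permutations.

A *facet* of a finite set is a subset with one element fewer. Call a family of $k$-sets *closed* if every facet of a member is contained in another member. The next lemma is a variant of the classical description of the automorphisms of Johnson graphs.

**Lemma 3.** *Let $2\le k\le n$, and let $\sigma$ permute the $k$-subsets of an $n$-set. Suppose that $\sigma$ maps the facets of each $(k+1)$-set to a closed family. Then $\sigma$ is induced by a permutation of the $n$-set.*

*Proof.* We use downward induction on $k$. For $k\ge n-1$ every permutation of the $k$-subsets is so induced. Let $k\le n-2$.

Consider a closed family of $k+1$ distinct $k$-sets. A member has $k$ facets, and each of the other $k$ members contains at most one of them. So the other members meet it in $k$ distinct facets. Fix two members $B,C$; then $|B\cup C|=k+1$. Any further member $S$ is the union of its distinct facets $S\cap B$ and $S\cap C$, so it lies in $B\cup C$. The family therefore consists of the facets of $B\cup C$.

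Thus $\sigma$ maps the facets of each $(k+1)$-set $T$ onto the facets of a $(k+1)$-set $\sigma'(T)$. The map $\sigma'$ is injective, hence a permutation.

It also satisfies the hypothesis of the lemma. Indeed, let $T$ be a facet of a $(k+2)$-set $U$. Any facet of $\sigma'(T)$ is $\sigma(S)$ for a facet $S$ of $T$. This $S$ lies in a second facet $T'$ of $U$, and then $\sigma(S)\subset\sigma'(T')$.

By induction, $\sigma'$ is induced by a permutation $\pi$. Every $k$-set $S$ is the intersection of two $(k+1)$-sets $T,T'$. Hence $\sigma(S)\subseteq\pi(T)\cap\pi(T')=\pi(S)$, and equality holds by cardinality. ∎

**Proof of Theorem B.** For an $m$-set $R$, let $[R]$ be the determinant with columns $X_i$, $i\in R$, in increasing order. No two of these polynomials share a monomial, so they are linearly independent. Expanding the determinant with columns $(1,X_{s_i})$ along its first row gives
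$$A_S=\sum_{i=0}^m(-1)^i\,[S\setminus s_i].\tag{3}$$
For $T=\{t_0<\dots<t_{m+1}\}$ and scalars $c_i$, it follows that
$$\sum_{i=0}^{m+1}(-1)^ic_i\,A_{T\setminus t_i}=0\quad\Longleftrightarrow\quad c_0=\dots=c_{m+1},\tag{4}$$
because the coefficient of $[T\setminus\{t_i,t_j\}]$ in the sum is $\pm(c_i-c_j)$.

Let $B=\{0,\dots,m\}$. Let $f$ be the product of $A_B$ and all non-zero polynomials of the form $\pm A_{S_0}\pm\dots\pm A_{S_{m+1}}$. Suppose that $f(P)\ne0$ and that
$$A_S(Q)=\varepsilon_S\,A_{\sigma(S)}(P)\qquad\text{for all }S,$$
where $\sigma$ permutes the $(m+1)$-sets and $\varepsilon_S=\pm1\in K$. For each $(m+2)$-set $T$, the polynomial
$$\sum_{i=0}^{m+1}(-1)^i\,\varepsilon_{T\setminus t_i}\,A_{\sigma(T\setminus t_i)}\tag{5}$$
takes at $P$ the value $\sum_i(-1)^iA_{T\setminus t_i}(Q)$, which is $0$ by (4). Since $f(P)\ne0$, the polynomial (5) is zero.

Every $[R]$ that occurs on expanding (5) by (3) must cancel, so the sets $\sigma(T\setminus t_i)$ form a closed family. By Lemma 3, $\sigma$ is induced by a permutation of the points. After renumbering $Q$ we may take $\sigma$ to be the identity, with new signs $\varepsilon_S$.

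The polynomials (5) are again zero. By (4), $\varepsilon_S$ is constant on the facets of each $T$. Any two $(m+1)$-sets are connected by exchanges of single elements, so all the $\varepsilon_S$ have a common value $\varepsilon$.

Since $A_B(P)\ne0$, there is an affine map $g$ with $g(P_i)=Q_i$ for $i\in B$. Its determinant is $A_B(Q)/A_B(P)=\varepsilon$, so $g(P)$ and $Q$ have the same signed volumes. By Cramer's rule, the signed volumes determine the barycentric coordinates of every point with respect to the points indexed by $B$. Hence $g(P)=Q$. ∎
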